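\documentclass[11pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\allowdisplaybreaks

\def\rn{{\mathbb R^n}}
\def\zz{{\mathbb Z}}
\def\nn{{\mathbb N}}
\def\cs{{\mathcal S}}
\def\cp{{\mathcal P}}
\def\cg{{\mathcal G}}
\def\cm{{\mathcal M}}
\def\ls{\lesssim}
\def\gs{\gtrsim}
\def\wz{\widetilde}
\def\pap{{\mathcal P_{A,p}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{\bf\Large Sharp Atomic and Molecular Characterizations of Anisotropic
Hardy-Lorentz Spaces and Their Applications
\footnotetext{2020 {\it Mathematics Subject Classification}. Primary 42B35;
Secondary 42B30, 46E30, 42B20.
\endgraf {\it Key words and phrases.} Hardy-Lorentz space, expansive matrix,
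atom, molecule, vanishing moment, Jordan block, Calder\'on-Zygmund operator.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{12cm}
{\small {\bf Abstract}\quad
Let $A$ be an expansive matrix on $\rn$, $p\in(0,\infty)$ and $q\in(0,\infty]$.
This article determines exactly which $L^r$-atoms and $L^r$-molecules characterize the
anisotropic Hardy-Lorentz space $H^{p,q}_A(\rn)$. Necessary and sufficient
conditions are found for the exponent $r$, the vanishing moments, the
decay, the overlap of the balls and the order of the grand maximal function.
The required moments depend on all the eigenvalues of $A$, and the borderline
decay depends on $\min\{p,q\}$ and on the Jordan blocks of $A$. For molecules
with power decay, the exact range is $\varepsilon>\max\{1,1/p\}-1/r$,
whatever $A$ is. For $p<1$, an exact criterion is also obtained for an arbitrary
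family of distributions in place of molecules. As an application, the known range of
$p$ for the boundedness of anisotropic Calder\'on-Zygmund operators on
$H^{p,q}_A(\rn)$ is enlarged, under a cancellation condition which is
necessary when $q<\infty$.}
\end{minipage}
\end{center}

\section{Introduction}

Hardy-Lorentz spaces arose in the work of Fefferman, Rivi\`ere and Sagher
\cite{frs} on the real interpolation of Hardy spaces. Their decomposition into
bounded atoms is due to Fefferman and Soria \cite{fs} for weak $H^1$, and to
Abu-Shammala and Torchinsky \cite{at} for $H^{p,q}$ with $p\le1$. Molecules, in
which compact support is replaced by decay, were developed by Coifman and Weiss
\cite{cw} and by Taibleson and Weiss \cite{tw}. For the classical space $H^p(\rn)$,
Baernstein and Sawyer \cite{bs} found sharp size conditions which, together with
vanishing moments, put a function in $H^p(\rn)$. These conditions change when
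$n(1/p-1)$ is an integer.

Bownik \cite{b} built the theory of the Hardy spaces $H^p_A(\rn)$ of an expansive
matrix $A$, and Liu, Yang and Yuan \cite{lyy} introduced $H^{p,q}_A(\rn)$.
Let $b:=|\det A|$, and let $\lambda_-$ and $\lambda_+$ be the least and the greatest
modulus of an eigenvalue of $A$. The atomic and the molecular characterizations
in \cite[Theorems 3.6 and 3.9]{lyy} are stated for $p\le1$ under five hypotheses.
The blocks are normalized in $L^r$ with $r>1$. They have all vanishing moments up to an order
$s\ge s_0:=\lfloor(1/p-1)\ln b/\ln\lambda_-\rfloor$. Their $L^r$ norms on the
$j$th annulus decay like $b^{-j\varepsilon}$, where
\begin{equation}\label{old}
\varepsilon>\max\{1,(s+1)\log_b\lambda_+\}.
\end{equation}
The balls of each level have bounded overlap. Lastly, the grand maximal function has
order $N>s_0+2$.

These results have since been carried over to variable exponents \cite{lyy17,lql}
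and to ball quasi-Banach function spaces \cite{wyy}; see \cite{zayyy} for
Hardy-Lorentz spaces on spaces of homogeneous type. For scales of spaces containing
$H^p_A(\rn)$, the bound in \eqref{old} was lowered to
$\max\{1,(s+1)\log_b(\lambda_+/\lambda_-)\}$ by Liu, Haroske and Yang \cite{lhy}, and to
$(s+1)\log_b(\lambda_+/\lambda_-)$ by Liu \cite{l}. Another condition involving
$s\log_b\lambda_+$ appears in \cite{w}, and molecules with a general decay sequence
are used in \cite{hhllyy}. As far as we know, all the anisotropic results give sufficient
conditions only.

In this article, we replace each of the five hypotheses by a necessary and sufficient one,
for all $p\in(0,\infty)$ and $q\in(0,\infty]$. Let $\lambda_1,\ldots,\lambda_n$ be the
eigenvalues of $A$. The moments that must vanish are those against the monomials
$z^\alpha$, in Jordan coordinates, with $|\lambda^\alpha|\le b^{1/p-1}$. For diagonal
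dilations, this is the homogeneous degree condition of Folland and Stein \cite{fos}.
If $p\le1$ and a molecule has, on the $j$th annulus, $\omega_j$ times the size of an
atom of that scale, then the exact decay condition is
$$\{\omega_j\}_j\in\ell^{\min\{p,q\}}\ \text{ if }d=0,\qquad
\Big\{\sum_{i\ge j}(i-j+1)^{d-1}\omega_i\Big\}_j\in\ell^{\min\{p,q\}}\ \text{ if }d\ge1.$$
Here $d$ is an integer computed from $p$ and the Jordan form of $A$. In particular,
the exact range of $\varepsilon$ is
$$\varepsilon>\max\{1,1/p\}-1/r.$$
This bound depends neither on $A$ nor on $s$, while the bounds quoted above are unbounded in $A$
for each fixed $p<1$. Its necessity also shows that the ranges stated in \cite{lyy,l} need a
correction for some values of the parameters (see Remark \ref{compare} below).

The rest of the article is arranged in the following way.

Section \ref{s2} recalls $H^{p,q}_A(\rn)$ and introduces the space of required
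moments and the integer $d$.

Section \ref{s3} contains the main result (see Theorem \ref{main} below). We take the
decomposition into bounded atoms from \cite{lyy,lyy17}. What we prove is the reverse
embedding under the weakest hypotheses, and the necessity of these hypotheses. For the
embedding, we adapt the passage from molecules to atoms of \cite{cw,tw} and
\cite[Lemma 9.3]{b}, and the splitting of a series at a given level from \cite{fs,at,lyy}.
The necessity rests on a separation argument (see Lemma \ref{sep} below).

In Section \ref{s4}, we drop all size and cancellation hypotheses. For $p<1$, we
determine the families of distributions whose series belong to $H^{p,q}_A(\rn)$
with the natural estimate (see Theorem \ref{general} below). For $p=1$, we show that $L\log L$ atoms
characterize $H^{1,q}_A(\rn)$ if and only if $q\in[1,\infty)$.

Section \ref{s5} applies Theorem \ref{main} to Calder\'on-Zygmund operators. It removes the
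factor $\ln\lambda_-/\ln\lambda_+$ from the range of $p$ in \cite[Theorem 9.8]{b}
(see Corollary \ref{order} below).

We close with some notation. Let $\nn:=\{1,2,\ldots\}$ and $\zz_+:=\nn\cup\{0\}$.
We write $X\ls Y$ if $X\le CY$ with $C$ depending only on the fixed parameters, and
$X\sim Y$ if $X\ls Y\ls X$. The index conjugate to $r$ is $r'$. The space of complex
polynomials of degree at most $s$ is $\cp_s$, and polynomials are normed by
$\|P\|:=\sup_{B_0}|P|$, with $B_0$ as below. The symbol $g\perp V$ means that $gP$ is integrable
and $\int gP=0$ for all $P\in V$. From now on, $\rn$ is omitted from the names of function spaces, and
$$u:=\min\{p,q\},\qquad \theta:=b^{1/p-1}.$$

\section{Anisotropic Hardy-Lorentz spaces}\label{s2}

In this section, we collect the facts on maximal functions and on polynomials that are used later.

Fix a real $n\times n$ matrix $A$ with $\lambda_->1$. By \cite[Lemma 2.2]{b}, there is an
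open ellipsoid $B_0$, centered at $0$, such that the sets $B_k:=A^kB_0$ satisfy $|B_k|=b^k$ and
$\overline{B_{k-1}}\subset B_k$. Moreover, for some $\tau\in\nn$ and all $k\in\zz$,
\begin{equation}\label{tau}
B_k+B_k\subset B_{k+\tau},\qquad B_k+B_{k+\tau}^\complement\subset B_k^\complement.
\end{equation}
A \emph{ball} is a set $x+B_\ell$ with $x\in\rn$ and $\ell\in\zz$. Let $\rho:=b^j$ on
$B_{j+1}\setminus B_j$ and $\rho(0):=0$. Let $U_0:=B_0$ and $U_j:=B_j\setminus B_{j-1}$
for $j\in\nn$. For $g\in\cs'$ and $B=x+B_\ell$, write
$$g_B:=g(A^{-\ell}(\cdot-x)).$$

\begin{definition}
For $N\in\nn$ and $\varphi\in\cs$, let $\varphi_k:=b^{-k}\varphi(A^{-k}\cdot)$ and
$$\|\varphi\|_{\cs_N}:=\sup_{|\alpha|\le N}\sup_{x\in\rn}
|\partial^\alpha\varphi(x)|\max\{1,\rho(x)\}^N.$$
The \emph{grand maximal function} of $f\in\cs'$ is
$$M_Nf(x):=\sup\{|f*\varphi_k(y)|:\ \|\varphi\|_{\cs_N}\le1,\ k\in\zz,\ y\in x+B_k\}.$$
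The space $H^{p,q}_{A,N}$ consists of all $f\in\cs'$ with
$\|f\|_{H^{p,q}_{A,N}}:=\|M_Nf\|_{L^{p,q}}<\infty$. For large $N$, it does not depend on $N$, and
it is the \emph{anisotropic Hardy-Lorentz space} $H^{p,q}_A$ of \cite{lyy}.
\end{definition}

Restricting the supremum to $y=x$ changes $M_Nf$ by at most a constant factor
\cite[Proposition 3.10]{b}. The operators $M_N$ with $N\ge2$, and the Hardy-Littlewood operator
$M_{\rm HL}$ over balls, are of weak type $(1,1)$ and bounded on $L^t$ for $t\in(1,\infty]$
\cite[Theorem 3.6]{b}.

By the definition, for all $f\in\cs'$, $\varphi\in\cs$ and $j\in\zz$,
\begin{equation}\label{test}
b^{-j}|\langle f,\varphi(A^{-j}\cdot)\rangle|\le\|\varphi\|_{\cs_N}M_Nf(x),\qquad x\in B_j.
\end{equation}
Hence, if $F:=\sum_\nu M_Nf_\nu$ is finite almost everywhere, then $\sum_\nu f_\nu$
converges unconditionally in $\cs'$ and $M_N(\sum_\nu f_\nu)\le F$. If $f\in L^1$, then
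$f*\varphi_k\to f\int\varphi$ in $L^1$ as $k\to-\infty$, so that
\begin{equation}\label{point}
|f|\,\Big|\int\varphi\Big|\le\|\varphi\|_{\cs_N}M_Nf\quad\text{almost everywhere}.
\end{equation}

We call $w_f(l):=2^{lp}|\{M_Nf>2^l\}|$, $l\in\zz$, the \emph{profile} of $f$. Since
$M_N(g_B)=(M_Ng)_B$, we have
\begin{equation}\label{profile}
\|f\|_{H^{p,q}_{A,N}}^p\sim\|w_f\|_{\ell^{q/p}},\qquad w_{2^kg_B}(l)=2^{kp}|B|\,w_g(l-k).
\end{equation}
Young's inequality if $q\ge p$, and the subadditivity of $t^{q/p}$ if $q<p$, give
\begin{equation}\label{young}
\|c*W\|_{\ell^{q/p}}\le\|c\|_{\ell^{q/p}}\|W\|_{\ell^{u/p}}.
\end{equation}

\begin{proposition}\label{lower}
Let $\delta>0$ and $t\in(0,\infty)$. Suppose that, for each $j\in\zz$, $F\ge v_jb^{-j/p}\ge0$ on a set of
measure at least $\delta b^j$. Then $\|F\|_{L^{p,t}}\gs\|v\|_{\ell^t}$.
\end{proposition}

\begin{proof}
The non-increasing rearrangement of $F$ is at least $v_jb^{-j/p}$ on
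$(\delta b^{j-1},\delta b^j)$, and these intervals are disjoint.
\end{proof}

Now let $DP:=P(A\cdot)$ for polynomials $P$. Choose complex linear coordinates
$z_1,\ldots,z_n$ in which $A$ has Jordan form. Thus $Dz_i$ equals $\lambda_iz_i$, or
$\lambda_iz_i+z_{i+1}$ with $z_{i+1}$ in the same block. Let $n_i$ be the size of the block
of $z_i$. Write $\lambda^\alpha:=\prod_i\lambda_i^{\alpha_i}$ and
$E_\mu:={\rm span}\{z^\alpha:\lambda^\alpha=\mu\}$. The space $E_\mu$ is finite dimensional and
$D$-invariant, and $D-\mu$ is nilpotent on it. So $E_\mu$ is a generalized eigenspace of $D$ and
does not depend on the coordinates.

\begin{definition}
Let $\pap:=\bigoplus_{|\mu|\le\theta}E_\mu$ and
$$d:=1+\max\Big\{\sum_{i=1}^n\alpha_i(n_i-1):\ \alpha\in\zz_+^n,\ |\lambda^\alpha|=\theta\Big\},$$
with $d:=0$ if there is no such $\alpha$.
\end{definition}

If $p>1$, then $\pap=\{0\}$. If $p=1$, then $\pap$ consists of the constants and $d=1$.

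\begin{proposition}\label{poly}
Let $p\in(0,1]$.
\begin{enumerate}
\item[\rm(i)] $\pap$ is finite dimensional, and is invariant under $D^{\pm1}$ and under translations.
\item[\rm(ii)] For $m\in\zz_+$, let $\gamma_m:=\theta^{-m}\|D^m\|_{\pap\to\pap}$. Then
$\gamma_m\ls(m+1)^{d-1}$ if $d\ge1$, and $\gamma_m$ decays exponentially if $d=0$.
\item[\rm(iii)] If $d\ge1$, there exist $\mu$ with $|\mu|=\theta$, $P\in E_\mu$ and a linear
functional $\Lambda$ on $E_\mu$ such that $\Lambda(\mu^{-m}D^mP)=m^{d-1}$ for all $m\in\nn$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since all $|\lambda_i|>1$, the set $\{\alpha:|\lambda^\alpha|\le\theta\}$ is finite and is stable
under decreasing an entry. This gives (i).

The expression $\lambda_i^{-m}D^mz_i$ is a polynomial in $m$ of degree at most $n_i-1$, with
equality if $z_i$ is the first coordinate of its block. Hence $(\lambda^\alpha)^{-m}D^mz^\alpha$ has
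degree at most $\sum_i\alpha_i(n_i-1)$ in $m$, with equality if only first coordinates
occur. This gives (ii).

It also gives $\mu$ with $|\mu|=\theta$ and $P\in E_\mu$ such that, for $S:=\mu^{-1}D$, the polynomial
$S^mP=\sum_i\binom mi(S-1)^iP$ has degree exactly $d-1$. Then $(S-1)^{d-1}P\ne0=(S-1)^dP$, so
the vectors $(S-1)^iP$, $0\le i<d$, are linearly independent. Therefore $\Lambda$ can be chosen to make
$\Lambda(S^mP)$ any polynomial in $m$ of degree less than $d$. This proves (iii).
\end{proof}

Fix, once and for all, a closed Euclidean ball $K\subset B_0\setminus\overline{B_{-1}}$ and a
non-negative $\psi\in C_c^\infty(B_0)$ with $\psi=1$ on $K\cup B_{-1}$. Let $X$ be a finite dimensional
space of real-analytic functions on $\rn$. By the Riesz representation in $L^2(K)$, every linear functional
$\Lambda$ on $X$ has the form $\Lambda(Q)=\int\phi Q$ with $|\phi|\le C_X\|\Lambda\|\chi_K$.
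We then say that $\phi$ \emph{represents} $\Lambda$.

\section{Atomic and molecular characterizations of $H^{p,q}_A$}\label{s3}

In this section, we find all the parameters for which atoms or molecules characterize $H^{p,q}_A$.

\subsection{Molecules and technical lemmas}

\begin{definition}\label{dmol}
Let $p\in(0,\infty)$ and $r\in[1,\infty]$. Let $V$ be a finite dimensional space of polynomials, and
let $\omega=\{\omega_j\}_{j\in\zz_+}\subset[0,\infty)$ with $\omega_0=1$. Denote by $\cm(p,r,V,\omega)$ the set of
all $g\in L^1$ such that $g\perp V$ and
$$\|g\|_{L^r(U_j)}\le\omega_jb^{j(1/r-1/p)},\qquad j\in\zz_+.$$
The functions $|B|^{-1/p}g_B$ are the \emph{molecules} associated with the ball $B$. They are
called \emph{atoms} if $\omega=(1,0,0,\ldots)$. Let
$$\wz\omega_j:=\omega_j\ \text{ if }d=0,\qquad
\wz\omega_j:=\sum_{i\ge j}(i-j+1)^{d-1}\omega_i\ \text{ if }d\ge1.$$
\end{definition}

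The $(p,r,s)$-atoms and the $(p,r,s,\varepsilon)$-molecules of \cite{lyy}, with concentric annuli,
correspond to $V=\cp_s$ and, for the molecules, to $\omega_j=b^{j(1/p-1/r-\varepsilon)}$.

\begin{definition}
Let $\cg\subset\cs'$ and $L\in[1,\infty]$. A \emph{$(\cg,L)$-series} is a finite or countable series
\begin{equation}\label{series}
\sum_{k\in\zz}\sum_i2^k(g_i^k)_{B_i^k},
\end{equation}
where $g_i^k\in\cg$, the balls satisfy $\sum_i\chi_{B_i^k}\le L$ for each $k$, and the sequence
$c_k:=2^{kp}\sum_i|B_i^k|$ belongs to $\ell^{q/p}$. Its \emph{size} is $\|c\|_{\ell^{q/p}}^{1/p}$.
The space $H^{p,q}_A[\cg,L]$ consists of the sums in $\cs'$ of such series. The quasi-norm
of $f$ is the infimum of the sizes of the series with sum $f$.
\end{definition}

With $\lambda_i^k:=2^k|B_i^k|^{1/p}$, the size is the quantity
$[\sum_k(\sum_i|\lambda_i^k|^p)^{q/p}]^{1/q}$ of \cite{lyy}. For molecules, allowing
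$\lambda_i^k\sim2^k|B_i^k|^{1/p}$ with fixed constants amounts to a shift of $k$.
The choice $L=\infty$ means that there is no overlap condition.

The first lemma is the known decomposition into bounded atoms. It is obtained in the first half of the proof of
\cite[Theorem 3.6]{lyy} for $p\le1$, and in \cite[Section 4]{lyy17} for all $p$. There $N$ is
large, which suffices because $M_Nf$ decreases with $N$.

\begin{lemma}\label{dec}
There is $L_A\in\nn$, depending only on $A$, with the following property. Let $p\in(0,\infty)$,
$q\in(0,\infty]$, $s\in\zz_+$ and $N\in\nn$. Every $f\in H^{p,q}_{A,N}$ equals $\sum_k\sum_ih_i^k$ in $\cs'$, where,
for some balls $B_i^k$ and a constant $C$ independent of $f$,
$$|h_i^k|\le C2^k\chi_{B_i^k},\qquad h_i^k\perp\cp_s,\qquad
\sum_i\chi_{B_i^k}\le L_A\chi_{\{M_Nf>2^k\}}.$$
\end{lemma}

The next lemma shows that the moments in $\pap$ are enough.

\begin{lemma}\label{atom}
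Let $p\in(0,1]$, $N>1/p$ and $\lambda_-^N>\theta$. There is $\beta>1/p$ such that
$$|\{M_Na>t\}|\ls\min\{t^{-1},t^{-1/\beta}\},\qquad t\in(0,\infty),$$
whenever $a$ vanishes outside $B_0$, $\|a\|_{L^1}\le1$ and $a\perp\pap$.
\end{lemma}

\begin{proof}
Choose $\beta\in(1/p,N]$ so close to $1/p$ that $\kappa:=b^{\beta-1}$ is less than $\lambda_-^N$
and less than every $|\lambda^\alpha|$ which exceeds $\theta$. Let $\|\varphi\|_{\cs_N}\le1$, $k\in\zz$ and
$\rho(x)=b^{m+\tau}$ with $m\in\zz_+$. By \eqref{tau}, $\rho\ge b^{m-k}$ on $A^{-k}x-B_{-k}$.
On this convex set, the derivatives of $\varphi$ of order at most $N$ are therefore bounded by
$$\min\{1,b^{-N(m-k)}\}\le b^{-\beta(m-k)}=:\eta.$$
If $k\le0$, then $|a*\varphi_k(x)|\le b^{-k}\eta\le b^{-\beta m}$.

If $k>0$, let $Q$ be the Taylor polynomial of degree $N-1$ of $\varphi(A^{-k}x-\cdot)$ at $0$. Then
$\|Q\|\ls\eta$ and, for $y\in B_0$,
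$$|\varphi(A^{-k}(x-y))-D^{-k}Q(y)|\ls\|A^{-k}\|^N\eta\ls\kappa^{-k}\eta.$$
Write $Q=Q'+Q''$, where $Q'\in\pap$ and $Q''\in\cp_{N-1}\cap\bigoplus_{|\mu|>\theta}E_\mu$.
We have $\int aD^{-k}Q'=0$. On the space containing $Q''$, the spectral radius of $D^{-1}$ is less than
$1/\kappa$, so $\|D^{-k}Q''\|\ls\kappa^{-k}\eta$. Hence
$|a*\varphi_k(x)|\ls(b\kappa)^{-k}\eta=b^{-\beta m}$.

Thus $M_Na\ls\rho^{-\beta}$ outside $B_\tau$, which settles the case $t<1$. For $t\ge1$, use the
weak type $(1,1)$ of $M_N$.
\end{proof}

The following summation lemma uses the truncation argument of Stein, Taibleson and Weiss \cite{stw}.

\begin{lemma}\label{sum}
Let $p\in(0,1)$, and let $\{f_\nu\}\subset\cs'$ be countable with $\sum_\nu w_{f_\nu}\in\ell^{q/p}$.
Then $f:=\sum_\nu f_\nu$ converges unconditionally in $\cs'$, and
$\|w_f\|_{\ell^{q/p}}\ls\|\sum_\nu w_{f_\nu}\|_{\ell^{q/p}}$.
\end{lemma}

\begin{proof}
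Let $F:=\sum_\nu M_Nf_\nu$. Since $\min\{1,\cdot\}$ is subadditive,
$$2^{lp}|\{F>2^l\}|\le2^{lp}\sum_\nu\int\min\{1,2^{-l}M_Nf_\nu\}
\le\sum_{m<l}2^{(m-l)(1-p)}\sum_\nu w_{f_\nu}(m).$$
Now apply \eqref{young} and the observation after \eqref{test}.
\end{proof}

The last lemma goes in the opposite direction. In it, $\delta_k$ is the unit sequence at $k$.

\begin{lemma}\label{sep}
Let $p\in(0,\infty)$, $q\in(0,\infty]$, $N\in\nn$ and $\cg\subset\cs'$. Suppose that the
$H^{p,q}_{A,N}$ quasi-norm of every finite $(\cg,1)$-series is at most a constant times its size. Then,
for all finite families of $g_\nu\in\cg$, $k_\nu\in\zz$ and $t_\nu>0$,
\begin{equation}\label{star}
\Big\|\sum_\nu t_\nu w_{g_\nu}(\cdot-k_\nu)\Big\|_{\ell^{q/p}}
\ls\Big\|\sum_\nu t_\nu\delta_{k_\nu}\Big\|_{\ell^{q/p}}.
\end{equation}
Moreover, $\sup_{g\in\cg}\|M_Ng\|_{L^{p,u}}<\infty$.
\end{lemma}

\begin{proof}
Let $f\in H^{p,q}_{A,N}$ and $\varphi\in\cs$. Then $f*\varphi(x)\to0$ as $|x|\to\infty$. Indeed,
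$|f*\varphi(x)|\le\|\varphi\|_{\cs_N}M_Nf$ on $x+B_0$, and the level sets of $M_Nf$ have finite measure.

Take $f_1,\ldots,f_m\in H^{p,q}_{A,N}$ and a unit vector $e$, and let
$F_R:=\sum_\nu f_\nu(\cdot-\nu Re)$. By the above, $F_R(\cdot+\nu Re)\to f_\nu$ in $\cs'$ as
$R\to\infty$. Hence $\liminf_RM_NF_R(x+\nu Re)\ge M_Nf_\nu(x)$ for all $x$. For a bounded set $Y$, the
sets $Y+\nu Re$ are disjoint when $R$ is large. Applying Fatou's lemma on $Y$, and then letting
$Y$ increase to $\rn$, we obtain
$$\liminf_{R\to\infty}w_{F_R}(l)\ge\sum_\nu w_{f_\nu}(l),\qquad l\in\zz.$$
Apply this to the list in which each $2^{k_\nu}(g_\nu)_{B_\ell}$ is repeated
$\lfloor t_\nu2^{-k_\nu p}b^{-\ell}\rfloor$ times. For large $R$, the translated balls are disjoint,
so $F_R$ is a $(\cg,1)$-series with $c\le\sum_\nu t_\nu\delta_{k_\nu}$. Let $R\to\infty$ and then
$\ell\to-\infty$. By \eqref{profile} and Fatou's lemma, we get \eqref{star}.

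If $q\le p$, the last assertion is the case of one term. If $q>p$, take $g_\nu=g$, $t_\nu=1$ and
$k_\nu=\nu$ for $|\nu|\le2J$. Then \eqref{star} gives
$(2J+1)^{p/q}\sum_{|j|\le J}w_g(j)\ls(4J+1)^{p/q}$, and so $\|w_g\|_{\ell^1}\ls1$.
\end{proof}

\subsection{Necessary and sufficient conditions}

We can now state the main result of this article.

\begin{theorem}\label{main}
Let $p\in(0,\infty)$, $q\in(0,\infty]$, $L\in[L_A,\infty]$ and $N\in\nn$, and let $r$, $V$ and $\omega$
be as in Definition \ref{dmol}. Then
$$H^{p,q}_{A,N}=H^{p,q}_A[\cm(p,r,V,\omega),L]$$
with equivalent quasi-norms if and only if the following five conditions hold:
\begin{enumerate}
\item[\rm(C1)] $r>p$;
\item[\rm(C2)] $V\supset\pap$;
\item[\rm(C3)] $\wz\omega\in\ell^{\min\{p,q\}}$ if $p\le1$, and
$\sum_j\omega_jb^{j(1-1/p)}<\infty$ if $p>1$;
\item[\rm(C4)] $L<\infty$, or $p<1$, or $p=q=1$;
\item[\rm(C5)] $N>\max\{1,\ 1/p,\ (1/p-1)\ln b/\ln\lambda_-\}$.
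\end{enumerate}
\end{theorem}

\begin{proof}
Write $\cm:=\cm(p,r,V,\omega)$, and fix $s$ with $V+\pap\subset\cp_s$. By H\"older's inequality,
\begin{equation}\label{l1}
\|g\|_{L^1(U_j)}\le\omega_j\theta^{-j},\qquad g\in\cm,\ j\in\zz_+.
\end{equation}
Steps 1 through 3 prove the sufficiency, and Steps 4 through 6 the necessity.

\emph{Step 1.} Let $f\in H^{p,q}_{A,N}$. In Lemma \ref{dec}, choose $k_0$ with $2^{k_0}\ge C$. Then
$h_i^k=2^{k+k_0}(g_i^k)_{B_i^k}$, where $|g_i^k|\le\chi_{B_0}$ and $g_i^k\perp\cp_s$. So $f$ is the
sum of an $(\cm,L)$-series with $c_{k+k_0}\ls w_f(k)$. By \eqref{profile},
$H^{p,q}_{A,N}$ embeds continuously into $H^{p,q}_A[\cm,L]$.

For the sufficiency, it remains to assume (C1) through (C5) and to show that the sum $f$ of
any $(\cm,L)$-series \eqref{series} satisfies
\begin{equation}\label{goal}
\|w_f\|_{\ell^{q/p}}\ls\|c\|_{\ell^{q/p}}.
\end{equation}

\emph{Step 2.} We prove \eqref{goal} for $p<1$. Let $v_j:=\sum_{m\ge0}\gamma_m\omega_{j+m}$. By (C3) and
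Proposition \ref{poly}(ii), $v\in\ell^u$. For $g\in\cm$ and $j\in\zz_+$, define
$\Lambda_j(Q):=\int_{B_j^\complement}g\,D^{-j}Q$ on $\pap$. By \eqref{l1} and
$\gamma_m\le\gamma_1\gamma_{m-1}$,
\begin{equation}\label{tail}
\int_{B_j^\complement}|g\,D^{-j}Q|\le\sum_{i>j}\omega_i\theta^{-i}\|D^{i-j}Q\|
\le\theta^{-j}\min\{v_j,\gamma_1v_{j+1}\}\|Q\|.
\end{equation}
Let $\phi^{(j)}$ represent $\Lambda_j$, and put $h_j:=b^{-j}\phi^{(j)}(A^{-j}\cdot)$ and $h_{-1}:=0$. Then
$\int h_jQ=\int_{B_j^\complement}gQ$ for $j\in\zz_+$ and $Q\in\pap$. Hence
$$a_j:=g\chi_{U_j}+h_j-h_{j-1}$$
vanishes outside $B_j$ and is orthogonal to $\pap$; for $j=0$, this uses (C2). By \eqref{l1} and
\eqref{tail}, $\|a_j\|_{L^1}\le C\theta^{-j}v_j$ and $g=\sum_ja_j$ in $L^1$.

Let $t_j:=Cv_jb^{-j/p}$. Then $a_j=t_ja_{B_j}$ for some $a$ as in Lemma \ref{atom}. Therefore
$$\sum_jw_{a_j}(l)\ls W(l):=\sum_{j:\,v_j>0}v_j^p
\min\big\{(2^l/t_j)^{p-1},(2^l/t_j)^{p-1/\beta}\big\}.$$
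The sequence $W$ does not depend on $g$. Since $p-1<0<p-1/\beta$ and $u\le p$, we have
$\sum_lW(l)^{u/p}\ls\sum_jv_j^u<\infty$. Decompose every $g_i^k$ in this way. By \eqref{profile}, the
profiles of all the resulting terms of \eqref{series} add up to at most a constant times $c*W$.
Lemma \ref{sum} and \eqref{young} now give \eqref{goal}. No overlap condition was used.

\emph{Step 3.} We prove \eqref{goal} for $p\ge1$. Assume first that $L<\infty$. By (C3),
$\Gamma:=\sum_j\omega_jb^{j(1-1/p)}$ is finite. Fix $t\in(p,r)$, and let $\delta:=1-p/t$ and
$G_k:=2^k\sum_i|(g_i^k)_{B_i^k}|$. We estimate $G_k$ by duality, as in \cite{lyy}.
H\"older's inequality on each annulus gives
$$\int|g_Bh|\le\Gamma|B|\inf_B\,[M_{\rm HL}(|h|^{r'})]^{1/r'},\qquad g\in\cm.$$
Since $t'>r'$, it follows that $\int G_k|h|\ls2^k\|\sum_i\chi_{B_i^k}\|_{L^t}\|h\|_{L^{t'}}$. By the overlap
condition and \eqref{l1}, respectively,
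\begin{equation}\label{gk}
\|G_k\|_{L^t}\ls2^{k\delta}c_k^{1/t},\qquad\|G_k\|_{L^1}\le\Gamma2^{k(1-p)}c_k.
\end{equation}
Fix $l\in\zz$. Let $f'$ and $f''$ be the parts of \eqref{series} with $k\le l$ and with $k>l$.
The series for $f'$ converges in $L^t$. By \eqref{gk} and H\"older's inequality,
\begin{equation}\label{low}
2^{lp}|\{M_Nf'>2^{l-1}\}|\ls\Big(\sum_{k\le l}2^{(k-l)\delta}c_k^{1/t}\Big)^t
\ls\sum_{k\le l}2^{(k-l)\delta}c_k.
\end{equation}

\emph{Case 1: $p>1$.} By \eqref{gk}, the series for $f''$ converges in $L^1$, and the weak type $(1,1)$ gives
\begin{equation}\label{high1}
2^{lp}|\{M_Nf''>2^{l-1}\}|\ls\sum_{k>l}2^{(l-k)(p-1)}c_k.
\end{equation}

\emph{Case 2: $p=1$.} Let $J(m):=\lfloor m/(2\log_2b)\rfloor$. For $k>l$ and $J:=J(k-l)$, write
$g_i^k=a_i^k+e_i^k$, where
$$e_i^k:=g_i^k\chi_{B_J^\complement}-\chi_{B_0}\int_{B_J^\complement}g_i^k.$$
Then $\|e_i^k\|_{L^1}\le2\wz\omega_J$. The function $a_i^k$ vanishes outside $B_J$, has integral zero by (C2),
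and satisfies $\|a_i^k\|_{L^1}\le3\Gamma$. Fix $p_0\in(1/\beta,1)$. By Lemma \ref{atom} and a dilation,
$$\int(M_Na_i^k)^{p_0}\ls b^{J(1-p_0)}\le2^{(k-l)(1-p_0)/2}.$$
Thus $F:=\sum_{k>l}\sum_i2^k(M_Na_i^k)_{B_i^k}$ satisfies
$$2^{l(1-p_0)}\int F^{p_0}\ls\sum_{k>l}2^{(l-k)(1-p_0)/2}c_k.$$
The $L^1$ norms of the terms $2^k(e_i^k)_{B_i^k}$ add up to at most $2\sum_{k>l}\wz\omega_{J(k-l)}c_k$.
So both parts of $f''$ converge unconditionally in $\cs'$. Chebyshev's inequality and the weak type $(1,1)$ give
\begin{equation}\label{high2}
2^l|\{M_Nf''>2^{l-1}\}|\ls\sum_{k>l}\big[2^{(l-k)(1-p_0)/2}+\wz\omega_{J(k-l)}\big]c_k.
\end{equation}
The map $m\mapsto J(m)$ takes each value a bounded number of times, so
$\{\wz\omega_{J(m)}\}_{m\in\nn}\in\ell^u$.

In both cases, \eqref{low} together with \eqref{high1} or \eqref{high2} shows that $w_f\ls c*W$ for a fixed
$W\in\ell^{u/p}$. Then \eqref{goal} follows from \eqref{young}.

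It remains to consider $p=q=1$ and $L=\infty$. Series with one term give $\|M_Ng\|_{L^1}\ls1$ on $\cm$, and
\eqref{goal} follows from the triangle inequality. This proves the sufficiency.

\emph{Step 4.} From now on, assume that the two spaces coincide with equivalent quasi-norms. Then
\eqref{goal} holds for finite series. By Lemma \ref{sep},
\begin{equation}\label{bdd}
\sup_{g\in\cm}\|M_Ng\|_{L^{p,u}}<\infty.
\end{equation}
Note that $u<\infty$, even if $q=\infty$. In this step, we prove (C2) and (C5).

Suppose that (C2) fails. Then some functional $\Lambda$ on $\cp_s$ vanishes on $V$, but not on some $E_\mu$ with
$|\mu|\le\theta$. After multiplication by a small constant, it is represented by some $a\in\cm$.
Take $P_0\in E_\mu$ with $\Lambda(P_0)\ne0$. Let $P:=(D-\mu)^iP_0$, with $i$ as large as possible subject
to $\Lambda(P)\ne0$. On $E_\mu$, $D^{-j}$ is a polynomial in $D-\mu$ with constant term $\mu^{-j}$, so
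$\Lambda(D^{-j}P)=\mu^{-j}\Lambda(P)$. By \eqref{test} with $\varphi=\psi P$,
\begin{equation}\label{slow}
M_Na\gs b^{-j}|\mu|^{-j}\ge b^{-j/p}\quad\text{on }B_j,\qquad j\in\zz_+.
\end{equation}
By Proposition \ref{lower}, this contradicts \eqref{bdd}.

For (C5), take a non-zero real part $\xi$ of an eigenvector of $A^T$ whose eigenvalue has
modulus $\lambda_-$. Then $|(A^T)^j\xi|\ls\lambda_-^j$ for $j\in\zz_+$. Let $\epsilon(y):=\exp(\sqrt{-1}\,\xi\cdot y)$.
Since $\epsilon\notin V$, there is $a\in\cm$ with $|a|\le\chi_K$ and $\int a\epsilon\ne0$. We test $a$ in three ways.

First, $\|\psi\,\epsilon(A^j\cdot)\|_{\cs_N}\ls\lambda_-^{jN}$. By \eqref{test},
$M_Na\gs(b\lambda_-^N)^{-j}$ on $B_j$. Proposition \ref{lower} and \eqref{bdd} then force $\lambda_-^N>\theta$.

Second, for $x\in B_j$, the function $\varphi:=(\psi\epsilon)(x-\cdot)$ satisfies
$\|\varphi\|_{\cs_N}\ls b^{jN}$ and $a*\varphi(x)=\int a\epsilon$. So $M_Na\gs b^{-jN}$ on $B_j$, which forces $N>1/p$.

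Third, $\varphi:=\psi*(\chi_{B_j}/\max\{1,\rho\})$ satisfies $\|\varphi\|_{\cs_1}\ls1$ by \eqref{tau}, while
$\int\varphi\to\infty$ as $j\to\infty$. By \eqref{point}, $M_1a=\infty$ almost everywhere on $\{a\ne0\}$. So $N>1$,
and (C5) holds.

\emph{Step 5.} We prove (C3). Fix $a_0\ne0$ with $|a_0|\le\chi_K$ and $a_0\perp\cp_s$. The functions
$a_0(A^{-j}\cdot)$, $j\in\zz$, are supported in the disjoint sets $B_j\setminus B_{j-1}$.

\emph{Case 1: $p\le1$ and $d=0$.} For every $J$, the function $\sum_{j=1}^J\omega_jb^{-j/p}a_0(A^{-j}\cdot)$ belongs to $\cm$.
By \eqref{point}, Proposition \ref{lower} and \eqref{bdd}, $\omega\in\ell^u$.

\emph{Case 2: $p\le1$ and $d\ge1$.} Take $\mu$, $P$ and $\Lambda$ from Proposition \ref{poly}(iii), and let
$S:=\mu^{-1}D$. Extend $\Lambda$ to $\cp_s$ by zero on the other generalized eigenspaces, and let $a$ represent it.
By Proposition \ref{poly}(ii), $\|\Lambda\circ S^i\|\ls i^{d-1}$ for $i\in\nn$.

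Let $\sigma:=\omega\chi_{[2J,J']}$, where $J,J'\in\nn$. Let $g_0$ represent $-\sum_i\sigma_i\Lambda\circ S^i$, and put
$$g:=g_0+\sum_i\sigma_i(b\mu)^{-i}a(A^{-i}\cdot).$$
The integral of the $i$th summand against $Q\in\cp_s$ is $\sigma_i\Lambda(S^iQ)$, so $g\perp\cp_s$. Also
$|b\mu|=b^{1/p}$ and $|g_0|\ls\wz\sigma_1\chi_K$. Hence $g/[C(1+\wz\sigma_1)]\in\cm$, with $C$ independent of $J$ and $J'$.

For $j\in\zz_+$, the function $\psi(A^{-j}\cdot)$ equals $1$ on $A^iK$ if $i\le j$, and $0$ on $A^iK$ if $i>j$. Since
$\int gD^{-j}P=0$, we get
$$\langle g,(\psi P)(A^{-j}\cdot)\rangle=-\sum_{i>j}\sigma_i\Lambda(S^iD^{-j}P)
=-\mu^{-j}\sum_{i>j}(i-j)^{d-1}\sigma_i=-\mu^{-j}\wz\sigma_{j+1}.$$
By \eqref{test}, $M_Ng\gs b^{-j/p}\wz\sigma_{j+1}$ on $B_j$. Proposition \ref{lower} and \eqref{bdd} give
$$X:=\|\{\wz\sigma_j\}_{j\in\nn}\|_{\ell^u}\le C_1(1+\wz\sigma_1),$$
with $C_1$ independent of $J$ and $J'$. If $1\le j\le J$ and $i\ge2J$, then $i-j+1\ge i/2$. So
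$\wz\sigma_j\ge2^{1-d}\wz\sigma_1$ for these $j$, and $\wz\sigma_1\le2^{d-1}J^{-1/u}X$. Fix $J$ with
$C_12^{d-1}J^{-1/u}\le1/2$. As $X$ is finite, $X\le2C_1$. Letting $J'\to\infty$, we find that
$\{\wz\omega_j\}_{j\ge2J}\in\ell^u$. The remaining terms of $\wz\omega$ are then finite too.

\emph{Case 3: $p>1$.} Choose $R$ with $B_0\subset Q_0:=[-R/2,R/2)^n$. Let
$$\Phi:=\sum_{j=0}^J\omega_jb^{-j/p}\chi_{U_j},\qquad\epsilon_m(x):=\exp(2\pi\sqrt{-1}\,mx_1/R).$$
By the Riemann-Lebesgue lemma, the moments of $\Phi\epsilon_m$ tend to $0$ as $m\to\infty$. So, for a large $m\in\nn$,
there is $\phi$ with $|\phi|\le\chi_K$ and $g:=(\Phi\epsilon_m-\phi)/2\in\cm$. Since $\epsilon_m$ is periodic,
$G:=\sum_{z\in R\zz^n}g(\cdot-z)$ satisfies $2\int_{Q_0}|G|\ge\int\Phi-1$.

Let $f_I$ be the part of this sum with $z\in R\{1,\ldots,I\}^n$. It is an $(\cm,1)$-series of size $I^{n/p}$.
As $g$ has compact support, for large $I$ we have $f_I=G$ on a union $Y$ of at least $I^n/2$ of
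the $I^n$ cubes $z+Q_0$. By $p>1$, \eqref{point} and \eqref{goal},
$$I^n\int_{Q_0}|G|\le2\int_Y|f_I|\ls|Y|^{1-1/p}\|f_I\|_{L^{p,\infty}}\ls I^n.$$
Thus $\sum_{j\le J}\omega_jb^{j(1-1/p)}\sim\int\Phi\ls1$ uniformly in $J$, and (C3) holds.

\emph{Step 6.} We prove (C1) and (C4). Suppose that $r\le p$, so that $p\ge1$. Then $\cm$ contains every
$g\perp V$ which vanishes outside $B_0$ and has $\|g\|_{L^p}\le1$. Let $m\in\nn$ be large.

If $p=1$, let $\phi$ represent $Q\mapsto b^m\int_{B_{-m}}Q$ on $\cp_s$, and put $g^{(m)}:=b^m\chi_{B_{-m}}-\phi$.
Then $g^{(m)}/C\in\cm$ with $C$ independent of $m$. By \eqref{test} with $\varphi=\psi$,
\begin{equation}\label{spike}
M_Ng^{(m)}\gs b^j\quad\text{on }B_{-j},\qquad0<j<m.
\end{equation}
By Proposition \ref{lower}, this contradicts \eqref{bdd}.

If $p>1$ and $q<p$, then $g:=m^{-1/p}\sum_{j=1}^mb^{j/p}a_0(A^j\cdot)$ belongs to $\cm$. By \eqref{point} and
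Proposition \ref{lower}, $\|M_Ng\|_{L^{p,q}}\gs m^{1/q-1/p}$, again contrary to \eqref{bdd}.

If $q\ge p>1$, choose, for $k=-1,\ldots,-m$, the integer $\ell_k$ with $1\le2^{kp}b^{\ell_k}<b$. Then
$g^k:=2^{-k}a_0(A^{\ell_k}\cdot)\in\cm$ and $2^k(g^k)_{B_{\ell_k}}=a_0$. So $ma_0$ is the sum of a series of size
$\ls m^{1/q}$, contrary to \eqref{goal}. This proves (C1).

Finally, suppose that (C4) fails, so that $L=\infty$. If $p>1$, then $m$ copies of $a_0$ at level $0$ have sum
$ma_0$ and size $m^{1/p}$. If $p=1<q$, take $2^{-k}$ copies of $2^ka_0$ at each level $k=-1,\ldots,-m$.
The sum is $ma_0$ and the size is $m^{1/q}$. If $q<1=p$, take $\lceil b^j\rceil$ copies of
$(a_0)_{B_{-j}}$ at level $0$, for $j=1,\ldots,m$. The size is at most $2m$, while the quasi-norm of the sum is
$\gs m^{1/q}$ by \eqref{point} and Proposition \ref{lower}. Each case contradicts \eqref{goal}.
So (C4) holds, and Theorem \ref{main} is proved.
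\end{proof}

In particular, $H^{p,q}_{A,N}=H^{p,q}_A$ with equivalent quasi-norms exactly when (C5) holds. We assume
(C5) in the rest of the article. Three choices of $\omega$ give the following corollary.

\begin{corollary}\label{cor}
Let $p\in(0,\infty)$, $q\in(0,\infty]$ and $r\in[1,\infty]$, and let $L\in[L_A,\infty]$ satisfy {\rm(C4)}.
\begin{enumerate}
\item[\rm(i)] The $L^r$-atoms with moment space $V$ characterize $H^{p,q}_A$ if and only if $r>p$ and $V\supset\pap$.
\end{enumerate}
Assume further that $r>p$ and $V\supset\pap$.
\begin{enumerate}
\item[\rm(ii)] The molecules with $\omega_j=b^{j(1/p-1/r-\varepsilon)}$ characterize $H^{p,q}_A$ if and only if
$\varepsilon>\max\{1,1/p\}-1/r$.
\item[\rm(iii)] If $p\le1$, the molecules with $\omega_j=(j+1)^{-\nu}$ characterize $H^{p,q}_A$ if and only if
$\nu>d+1/\min\{p,q\}$.
\end{enumerate}
\end{corollary}

\begin{remark}\label{compare}
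(i) Let $A={\rm diag}(2,2^9)$ and $p=1/2$, so that $s_0=10$. The atoms of \cite{b,lyy} satisfy at least $66$
moment conditions, while $\dim\pap=13$. With $s=10$, \eqref{old} reads $\varepsilon>9.9$, and the conditions
of \cite{lhy,l} read $\varepsilon>8.8$. The exact condition is $\varepsilon>2-1/r$.

(ii) Let $p=2/(2+m)$ with $m\in\nn$. The matrices
$\left(\begin{smallmatrix}2&0\\0&2\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}2&1\\0&2\end{smallmatrix}\right)$ both give $\pap=\cp_m$. However, $d=1$ for the first and
$d=m+1$ for the second. So the borderline decay is not determined by the eigenvalues.

(iii) The stated ranges can also be too large. Let $A={\rm diag}(2,2)$, $p=q=9/10$, $r=\infty$ and $s=1$. Then
\eqref{old} and the condition of \cite{l} both admit $\varepsilon\in(1,10/9)$. But
$g:=b^{-j\varepsilon}a_0(A^{-j}\cdot)$ is a $(p,\infty,s,\varepsilon)$-molecule associated with $B_0$, and
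$\|g\|_{H^p_A}\gs\|g\|_{L^p}\sim b^{j(1/p-\varepsilon)}\to\infty$ as $j\to\infty$.
\end{remark}

\section{Characterizations of $H^{p,q}_A$ by general building blocks}\label{s4}

In this section, we go beyond $L^r$ size conditions. For $p<1$, the family $\cg$ can be completely arbitrary.

\begin{theorem}\label{general}
Let $p\in(0,1)$, $q\in(0,\infty]$, $L\in[1,\infty]$ and $\emptyset\ne\cg\subset\cs'$. Then $H^{p,q}_A[\cg,L]$ embeds
continuously into $H^{p,q}_A$ if and only if the following holds.
\begin{enumerate}
\item[\rm(i)] When $q<p$, there is a positive sequence $h\in\ell^{q/(p-q)}$ such that
$$\sup_{g\in\cg}\sum_{j\in\zz}w_g(j)/h_j<\infty.$$
\item[\rm(ii)] When $q\ge p$, the operator
$$\mathfrak mh(k):=\sup_{g\in\cg}\sum_{j\in\zz}w_g(j)|h_{k+j}|$$
is bounded on $\ell^{(q/p)'}$.
\end{enumerate}
In this case, the two spaces coincide provided that $L\ge L_A$ and, for some $s$, $\cg$ contains all $g\perp\cp_s$ with
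$|g|\le\chi_{B_0}$.
\end{theorem}

\begin{proof}
The embedding implies \eqref{star} by Lemma \ref{sep}. Conversely, \eqref{star} extends to countable families by
monotone convergence, and then implies the embedding by \eqref{profile} and Lemma \ref{sum}. The last
assertion follows from Lemma \ref{dec}. It remains to reformulate \eqref{star}. Let $\sigma:=q/p$.

\emph{Case 1: $\sigma\ge1$.} Pair the sequence on the left of \eqref{star} with $h\ge0$, and take the supremum over the
$g_\nu$. The result is $\sum_\nu t_\nu\mathfrak mh(k_\nu)$. By duality, \eqref{star} is equivalent to (ii).

\emph{Case 2: $\sigma<1$.} Now \eqref{star} holds if and only if the convex hull $\mathcal C$ of $\{w_g:g\in\cg\}$ is bounded
in $\ell^\sigma$. For one direction, take all $k_\nu=0$; for the other, use the subadditivity of
$\|\cdot\|_{\ell^\sigma}^\sigma$. By H\"older's inequality, (i) implies that $\mathcal C$ is bounded.

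The converse is an instance of Maurey's factorization argument \cite{m}. If $\mathcal C$ is bounded, then its pointwise closure
$\overline{\mathcal C}$ is convex, bounded in $\ell^\sigma$ and compact in the product topology. Let $v^J$ maximize
$\sum_{|j|\le J}(v_j+2^{-|j|})^\sigma$ over $v\in\overline{\mathcal C}$. Differentiating along the segment from $v^J$ to
$w_g$, we get
$$\sum_{|j|\le J}(v_j^J+2^{-|j|})^{\sigma-1}w_g(j)\le\sum_{|j|\le J}(v_j^J+2^{-|j|})^{\sigma}\ls1,\qquad g\in\cg.$$
A subsequence of $\{v^J\}$ converges pointwise to some $v\in\overline{\mathcal C}$. By Fatou's lemma,
$h_j:=(v_j+2^{-|j|})^{1-\sigma}$ satisfies (i).
\end{proof}

\begin{remark}
(i) For $q=p$, the criterion says that $\cg$ is bounded in $H^p_A$. For $q=\infty$, it says that
$\sum_j\sup_gw_g(j)<\infty$. For $\cg=\{g\}$, it says that $g\in H_A^{p,\min\{p,q\}}$.

(ii) For $p=q=1$, the embedding clearly holds if and only if $\cg$ is bounded in $H^1_A$. For all other $(p,q)$ with $p\ge1$, and $L<\infty$,
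no criterion in terms of the profiles alone can exist. Indeed, the embedding holds for $\{a_0\}$ by Theorem \ref{main}.
The family $\cg$ of all translates of $a_0$ has the same set of profiles. But every finite $(\{a_0\},\infty)$-series can be
rewritten as a $(\cg,1)$-series of the same size. So, by the last paragraph of Step 6, the embedding fails for $\cg$.
\end{remark}

For $p=1$, Theorem \ref{main} excludes $r=1$. By Stein's theorem \cite{s}, the natural substitute is $L\log L$, which is
classical for $q=1$. It turns out to work for only part of the Lorentz scale.

\begin{theorem}\label{llogl}
Let $L\in[L_A,\infty)$. Let $\cg$ be the set of all $g$ which vanish outside $B_0$ and satisfy $\int g=0$ and
$\int|g|\ln(e+|g|)\le2$. Then $H^{1,q}_A=H^{1,q}_A[\cg,L]$ with equivalent quasi-norms if and only if $q\in[1,\infty)$.
\end{theorem}

\begin{proof}
Let $q\in[1,\infty)$. By Lemma \ref{dec}, we only need \eqref{goal}. For $g\in\cg$ and $m\in\zz_+$, let
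$y_g(m):=\int_{\{|g|>2^{m/2}\}}|g|$. This sequence is non-increasing, and $\sum_my_g(m)\ls1$.

Fix $l$. The terms of \eqref{series} with $k>l$ are handled as in Case 2 of Step 3, with $a_i^k=g_i^k$ and $e_i^k=0$.
For $k\le l$, split $g_i^k$ according to whether $|g_i^k|\le2^{(l-k)/2}$ or not. The small parts add up to a function bounded by
$L\sum_{k\le l}2^{(k+l)/2}\le4L2^l$. The large parts have total $L^1$ norm
$$Y(l):=\sum_{k\le l}\sum_i2^k|B_i^k|\,y_{g_i^k}(l-k).$$
Hence, for a fixed $l_0$,
$$w_f(l+l_0)\ls Y(l)+\sum_{k>l}2^{(l-k)(1-p_0)/2}c_k.$$
For $h\ge0$, summation by parts gives
$$\sum_lY(l)h_l\ls\sum_kc_k\sup_{m\in\zz_+}\frac1{m+1}\sum_{j=0}^mh_{k+j}.$$
Since $q'>1$, the Hardy-Littlewood theorem on $\zz$ yields $\|Y\|_{\ell^q}\ls\|c\|_{\ell^q}$. This proves \eqref{goal}.

For the converse, let $g^{(m)}$ be as in \eqref{spike}. Then $g:=g^{(m)}/(Cm)\in\cg$ for a fixed $C$. By \eqref{spike}, there is
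$\delta>0$ such that, for all large $m$, $w_g(j)\gs1/m$ when $0\le j\le\delta m$. If $q<1$, then
$\|w_g\|_{\ell^q}\gs m^{1/q-1}$, contrary to \eqref{star}. If $q=\infty$, then \eqref{star}, evaluated at $0$, gives
$\sum_j\sup_gw_g(j)<\infty$. But $\sup_gw_g(j)\gs1/j$ for large $j$, a contradiction.
\end{proof}

\section{Some applications}\label{s5}

In this section, we apply Theorem \ref{main} to singular integrals.

Let $p\in(0,1]$, and fix $s$ with $\pap\subset\cp_s$. Let $T$ be a bounded linear operator on $L^2$ with kernel
$\mathcal K$. This means that $Tf(x)=\int\mathcal K(x,y)f(y)\,dy$ for almost every $x$ outside the support of $f$, whenever $f$ is bounded
and compactly supported. Assume that there are $j_0\in\nn$ and $\omega$ satisfying (C3) such that
\begin{equation}\label{kernel}
\inf_{Q\in\cp_s}\int_B|\mathcal K(x,y)-Q(y)|\,dy\le\omega_jb^{-j/p}
\end{equation}
for every ball $B=z+B_\ell$, every $j>j_0$ and almost every $x\in z+A^\ell U_j$. We may take $\omega_j=1$ for $j\le j_0$, as
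this does not affect (C3).

Let $|h|\le\chi_B$ and $h\perp\cp_s$. Using the $L^2$ bound for $j\le j_0$ and \eqref{kernel} for $j>j_0$, we see that
\begin{equation}\label{image}
Th=Cg_B,\quad\text{where }\|g\|_{L^2(U_j)}\le\omega_jb^{j(1/2-1/p)}\text{ for all }j\in\zz_+,
\end{equation}
with $C$ independent of $h$ and $B$. By \eqref{tail} and Proposition \ref{poly}(i), $P\,Th$ is integrable for all $P\in\pap$.
We write $T^*(\pap)=0$ if $Th\perp\pap$ for all such $h$ and $B$.

\begin{theorem}\label{cz}
Let $p\in(0,1]$ and $q\in(0,\infty]$, and let $T$ be as above. If $T^*(\pap)=0$, then
\begin{equation}\label{bound}
\|Tf\|_{H^{p,q}_A}\ls\|f\|_{H^{p,q}_A},\qquad f\in L^2\cap H^{p,q}_A.
\end{equation}
Conversely, if $q<\infty$, then \eqref{bound} implies $T^*(\pap)=0$.
\end{theorem}

\begin{proof}
Decompose $f$ by Lemma \ref{dec}. Since $\sum_{k,i}|h_i^k|\ls M_Nf\in L^2$, the series converges in $L^2$, and
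$Tf=\sum_k\sum_iTh_i^k$. By \eqref{image} and Proposition \ref{poly}(i), after a shift of $k$ this is an
$(\cm(p,2,\pap,\omega),L_A)$-series of size $\ls\|f\|_{H^{p,q}_A}$. Theorem \ref{main} gives \eqref{bound}.

For the converse, let $h$ be as in \eqref{image}. Enlarging $B$, we may assume that $B\supset B_0$. Let $a$ represent
$P\mapsto\int P\,Th$ on $\pap$. Both $h$ and $Th-a$ are multiples of molecules associated with $B$, so they belong to $H^{p,q}_A$. By
\eqref{bound}, so does $a$. If $a$ were not orthogonal to $\pap$, then \eqref{slow} would hold, by the same proof. Since $q<\infty$, this
contradicts Proposition \ref{lower}.
\end{proof}

Following \cite[Section 9]{b}, $T$ is said to have \emph{order} $m\in\nn$ if $\mathcal K$ is $C^m$ in $y$ off the diagonal and
$$\big|\partial^\alpha[\mathcal K(x,A^k\cdot)](A^{-k}y)\big|\ls b^{-k}\qquad
\text{whenever }|\alpha|\le m\text{ and }\rho(x-y)=b^k.$$

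\begin{corollary}\label{order}
Let $T$ be bounded on $L^2$ and have order $m$. If
\begin{equation}\label{range}
0\le\frac1p-1<m\frac{\ln\lambda_-}{\ln b},
\end{equation}
then the conclusions of Theorem \ref{cz} hold with $s=m-1$.
\end{corollary}

\begin{proof}
By \eqref{range}, $\theta<\lambda_-^m$, and hence $\pap\subset\cp_{m-1}$. Let $j>\tau+1$, $x\in z+A^\ell U_j$ and $y\in z+B_\ell$.
By \eqref{tau}, $\rho(x-y)\sim b^{\ell+j}$. So the derivatives of order $m$ of $\mathcal K(x,z+A^{\ell+j}\cdot)$ are
$O(b^{-\ell-j})$ on $B_{-j}$. Taylor's formula gives \eqref{kernel} with $\omega_j=C\theta^j\|A^{-j}\|^m$. This sequence decays
exponentially, and so satisfies (C3).
\end{proof}

\begin{remark}
For $p=q$, \cite[Theorem 9.8]{b} (see also \cite{w}) gives the boundedness of operators of order $m$ on $H^p_A$ when
$$\frac1p-1<m\frac{\ln\lambda_-}{\ln b}\cdot\frac{\ln\lambda_-}{\ln\lambda_+}$$
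and $T^*(x^\alpha)=0$ for all $|\alpha|\le s_0$. The last factor serves to make all these moments of $Th$ converge. It disappears in
\eqref{range} because only the moments in $\pap$ are needed. We do not claim that the kernel condition \eqref{kernel} is necessary.
\end{remark}

\begin{thebibliography}{99}

\bibitem{at} W. Abu-Shammala and A. Torchinsky, The Hardy-Lorentz spaces $H^{p,q}(\rn)$,
Studia Math. 182 (2007), 283--294.

\bibitem{bs} A. Baernstein II and E. T. Sawyer, Embedding and multiplier theorems for $H^p(\rn)$,
Mem. Amer. Math. Soc. 53 (1985), no. 318.

\bibitem{b} M. Bownik, Anisotropic Hardy spaces and wavelets, Mem. Amer. Math. Soc. 164 (2003), no. 781.

\bibitem{cw} R. R. Coifman and G. Weiss, Extensions of Hardy spaces and their use in analysis,
Bull. Amer. Math. Soc. 83 (1977), 569--645.

\bibitem{frs} C. Fefferman, N. M. Rivi\`ere and Y. Sagher, Interpolation between $H^p$ spaces: the real method,
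Trans. Amer. Math. Soc. 191 (1974), 75--81.

\bibitem{fs} R. Fefferman and F. Soria, The space weak $H^1$, Studia Math. 85 (1987), 1--16.

\bibitem{fos} G. B. Folland and E. M. Stein, Hardy Spaces on Homogeneous Groups, Princeton Univ. Press, 1982.

\bibitem{hhllyy} Z. He, Y. Han, J. Li, L. Liu, D. Yang and W. Yuan, A complete real-variable theory of Hardy
spaces on spaces of homogeneous type, arXiv:1803.10394.

\bibitem{l} J. Liu, Molecular characterizations of variable anisotropic Hardy spaces with applications to
boundedness of Calder\'on-Zygmund operators, arXiv:2006.11509.

\bibitem{lhy} J. Liu, D. D. Haroske and D. Yang, New molecular characterizations of anisotropic Musielak-Orlicz
Hardy spaces and their applications, J. Math. Anal. Appl. 475 (2019), 1341--1366.

\bibitem{lyy} J. Liu, D. Yang and W. Yuan, Anisotropic Hardy-Lorentz spaces and their applications,
Sci. China Math. 59 (2016), 1669--1720; arXiv:1512.05081.

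\bibitem{lyy17} J. Liu, D. Yang and W. Yuan, Anisotropic variable Hardy-Lorentz spaces and their real interpolation,
J. Math. Anal. Appl. 456 (2017), 356--393; arXiv:1705.05188.

\bibitem{lql} X. Liu, X. Qiu and B. Li, Molecular characterization of anisotropic variable Hardy-Lorentz spaces,
Tohoku Math. J. 72 (2020), 211--233.

\bibitem{m} B. Maurey, Th\'eor\`emes de factorisation pour les op\'erateurs lin\'eaires \`a valeurs dans les
espaces $L^p$, Ast\'erisque 11 (1974).

\bibitem{s} E. M. Stein, Note on the class $L\log L$, Studia Math. 32 (1969), 305--310.

\bibitem{stw} E. M. Stein, M. H. Taibleson and G. Weiss, Weak type estimates for maximal operators on certain
$H^p$ classes, Rend. Circ. Mat. Palermo (2) Suppl. 1 (1981), 81--97.

\bibitem{tw} M. H. Taibleson and G. Weiss, The molecular characterization of certain Hardy spaces,
Ast\'erisque 77 (1980), 67--149.

\bibitem{w} L.-A. D. Wang, A multiplier theorem on anisotropic Hardy spaces, arXiv:1704.06971.

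\bibitem{wyy} Z. Wang, X. Yan and D. Yang, Anisotropic Hardy spaces associated with ball quasi-Banach function
spaces and their applications, Kyoto J. Math. 64 (2024), 565--634.

\bibitem{zayyy} C. Zhu, R. Alvarado, X. Yan, D. Yang and W. Yuan, Real-variable theory of Hardy-Lorentz spaces on
quasi-ultrametric spaces of homogeneous type with reverse-doubling property, arXiv:2604.02822.

\end{thebibliography}

\end{document}
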